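\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[All moments of geometric Brownian motion with delay]
{Geometric Brownian motion with delay:\\ characterisation of all moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

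\begin{abstract}
We consider the general scalar linear stochastic differential equation with
bounded delay in its drift and its diffusion. For every real $p>0$ and every
solution which is not deterministic, the moment of order $p$ is determined up
to asymptotic equivalence. No condition is placed on the coefficients. The
mean square trichotomy of Appleby, Mao and Riedle is the case of $p=2$ and a
stable drift.
\end{abstract}

\maketitle

\section{Introduction}

The classical model of a security price is the geometric Brownian motion
$dX(t)=bX(t)\,dt+cX(t)\,dW(t)$. It is log-normal, and its moment of order $p$
is a multiple of $\exp((pb+\frac12c^2p(p-1))t)$. When drift and volatility are
allowed to remember the past, the model becomes
\begin{equation}\label{eq.intro}
 dX(t)=\Big(\int_{[-\alpha,0]}X(t+u)\,\mu(du)\Big)dt
 +\Big(\int_{[-\alpha,0]}X(t+u)\,\nu(du)\Big)dW(t)
\end{equation}
with finite signed measures $\mu$ and $\nu$, and the explicit formulas are
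lost. This article determines what replaces them for large $t$.

Appleby, Mao and Riedle~\cite{AMR} answered this question for $p=2$, assuming
that the equation without noise is asymptotically stable. They showed that the
mean square decays, converges or grows according as the $L^2$-norm of a certain
kernel is less than, equal to or greater than one. Later work treats
boundedness \cite{WLL}, forced equations \cite{AL} and systems \cite{AT,Briat},
always through a closed deterministic equation for the second moments. No such
equation is available for a general order $p$. For these orders there are
sufficient conditions for stability, see for instance \cite{BB,Mao}. Almost
sure growth rates have been studied by Mohammed and Scheutzow~\cite{MS} and by
Scheutzow~\cite{Sch}. We know of no earlier exact asymptotics for the moments
of general order of \eqref{eq.intro}.

We remove both the restriction to $p=2$ and the assumption on the drift. The
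answer involves a strictly convex analytic function $\Lambda$ and those
characteristic roots of the drift which the diffusion coefficient does not see.
Let $\beta\in[-\infty,\infty)$ be the largest real part of such a root, and $m$
the largest multiplicity at that real part. Theorem~\ref{th.main} states that,
for every $p>0$, every solution which is not deterministic satisfies
\[
 E\abs{X(t)}^p\sim
 \begin{cases}
  c\,e^{\Lambda(p)t}&\text{if }\Lambda(p)>p\beta,\\
  c\,t^{p(m-1)+1}e^{p\beta t}&\text{if }\Lambda(p)=p\beta,\\
  c(t)\,t^{p(m-1)}e^{p\beta t}&\text{if }\Lambda(p)<p\beta.
 \end{cases}
\]
Here $c>0$, and $c(\cdot)$ is quasi-periodic and bounded away from zero. We
deduce a necessary and sufficient condition for the decay of each moment, and
asymptotic log-normality when $\Lambda'(0)>\beta$. The number $\Lambda(2)$ is
the root of an explicit equation. In general $\Lambda(p)$ is obtained from a
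principal eigenvalue, as it is for systems without delay, and we do not claim a
closed formula.

The proof follows the conditional forecast of the volatility. This is a linear
Markov process in a Hilbert space, of the kind familiar from forward rate
models. We show that its action on $p$-homogeneous functions is eventually
compact and has a simple dominant eigenvalue. In finite dimensions this
approach to moments is that of Arnold, Oeljeklaus and Pardoux~\cite{AOP} and,
for random matrices, of Guivarc'h and Le~Page~\cite{GL}. Compactness comes from
a coupling with a damping term, as in Hairer, Mattingly and
Scheutzow~\cite{HMS}. The idea of switching the damping off while the
volatility is small is taken from \cite{Sch}, which treats
$dX(t)=X(t-1)\,dW(t)$. In the critical case we adapt the telescoping argument
of Goldie~\cite{Goldie}.

\section{Preliminaries}

We may assume $\alpha>0$. We also assume $\nu\neq0$, since otherwise every
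solution is deterministic. Write $F$ and $G$ for integration against $\mu$ and
$\nu$, and $x_t=x(t+\cdot)|_{[-\alpha,0]}$ for the segment of a function $x$.
In estimates, $c$, $C$ and $\eta$ are positive constants which may change from
line to line.

We begin with the deterministic equation $\dot x(t)=F(x_t)$. Let
$\M=\R\times L^2[-\alpha,0]$ be the Hilbert space of square integrable segments
$\psi$ with a distinguished value $\ell\psi:=\psi(0)$. The solutions
$x(\cdot,\psi)$ define a strongly continuous semigroup $T_t\psi=x_t$ on $\M$.
The fundamental solution $r$ has the initial segment $r_0=(1,0)$. Put
\[
 \Delta(\lambda)=\lambda-\int e^{\lambda u}\,\mu(du),\qquad
 \hat\nu(\lambda)=\int e^{\lambda u}\,\nu(du).
\]
Every right half-plane contains only finitely many zeros of $\Delta$. For each
$\sigma\in\R$ there is a decomposition $\M=\M_+\oplus\M_-$ into closed invariant
subspaces, written $\psi=\psi_++\psi_-$, with the following properties. The
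finite-dimensional space $\M_+$ consists of the segments of the real
exponential polynomials $\sum_{\Re\lambda\ge\sigma}q_\lambda(t)e^{\lambda t}$ in
which $\deg q_\lambda$ is less than the order of $\lambda$ as a zero of
$\Delta$. On $\M_-$ we have $\norm{T_t\psi}\le Ce^{\sigma't}\norm{\psi}$ for some
$\sigma'<\sigma$. See \cite[Chapters I and IV]{Diek} for $C[-\alpha,0]$; the
result carries over because $T_\alpha$ maps $\M$ boundedly into that space. We
call this the \emph{decomposition at $\sigma$}, and note that
\begin{equation}\label{eq.exp}
 \parbox{0.8\textwidth}{an exponential polynomial with exponents in
 $\{\Re\lambda\ge\sigma\}$ which belongs to $L^2(\R_+,e^{-2\sigma s}ds)$ is zero.}
\end{equation}
The span of $\{r_t:t\ge0\}$ is dense in $\M$. Indeed, every $C^1$ segment equals
$y_{2\alpha}$ for some $C^1$ function $y$ with $y_0=0$, and
$y_{2\alpha}=\int_0^{2\alpha}r_{2\alpha-s}(\dot y(s)-F(y_s))\,ds$.

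A common zero of $\Delta$ and $\hat\nu$ is called a \emph{hidden root}. Its
multiplicity is the smaller of its two orders. Let $\beta$ be the largest real
part of a hidden root, and $m$ the largest multiplicity of a hidden root with
real part $\beta$. Denote by $\lambda_j=\beta+i\omega_j$, $1\le j\le N$, the
hidden roots with real part $\beta$ and multiplicity $m$. If there is no hidden
root, we set $\beta=-\infty$ and $m=1$.

For $\psi\in\M$ define $(\Gamma\psi)(t)=G(x_t(\cdot,\psi))$ for almost all
$t\ge0$. By Minkowski's inequality, $\Gamma$ is continuous from $\M$ to
$L^2_{\rm loc}(\R_+)$. It satisfies $\Gamma T_t=S_t\Gamma$, where
$S_tf=f(t+\cdot)$. The kernel
\[
 g(t):=G(r_t)=(\Gamma r_0)(t)
\]
is locally bounded and right-continuous. It is not zero, as its Laplace
transform is $\hat\nu/\Delta$. If $\int_0^\infty e^{-ks}g^2(s)\,ds$ is finite for
some $k$, then it is finite for a smaller $k$, by \eqref{eq.exp} and the
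decomposition at $k/2$. By monotone convergence there is therefore a unique
$\kappa\in\R$ with
\begin{equation}\label{eq.kappa}
 \int_0^\infty e^{-\kappa s}g^2(s)\,ds=1 .
\end{equation}
Let $H$ be the closed span of $\{S_tg:t\ge0\}$ in $L^2(\R_+,e^{-\kappa s}ds)$,
and let $\Sp$ be its unit sphere. Thus $g\in\Sp$.

Finally, let $\gamma=\beta$ if $\beta$ is finite, and let $\gamma$ be an arbitrary
real number otherwise. We put
\[
 w(t)=(1+t)^{m-1}e^{\gamma t}.
\]

\begin{lemma}\label{le.det}
\begin{enumerate}
\item[\rm(a)] $\Gamma$ is a bounded operator from $\M$ to $H$ with dense range.
\item[\rm(b)] Every $f\in H$ is determined by its restriction to $[0,2\alpha]$.
It is continuous on $[\alpha,\infty)$, where
$\abs{f(t)}\le Ce^{\kappa t/2}\norm f$. The operator $S_\alpha$ is compact on $H$.
\item[\rm(c)] There are a closed invariant subspace $\M_0\subseteq\M$ and a
bounded operator $J:H\to\M$ such that $Q:=I-J\Gamma$ maps $\M$ into $\M_0$, and
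$\norm{T_t\psi}\le Cw(t)\norm\psi$ for $\psi\in\M_0$. If $\beta$ is finite, there
are bounded linear maps $c_j:\M_0\to\C$ such that, uniformly on the unit ball of
$\M_0$,
\[
 \ell T_t\psi/w(t)-\sum_jc_j(\psi)e^{i\omega_jt}\to0\qquad\text{as }t\to\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Decompose at $\kappa/2$, and let $\psi$ be in the span of the $r_t$. Then
$\Gamma\psi\in H$, and $\Gamma\psi_-$ has weighted norm at most $C\norm\psi$. So
$\Gamma\psi_+=0$ by \eqref{eq.exp}, and $\norm{\Gamma\psi}\le C\norm\psi$. The
claim follows by density.

(b) A function $f=\Gamma\psi$ is a superposition of translates of
$x(\cdot,\psi)$, and hence solves the deterministic equation from time $\alpha$
on. In particular
$\norm{\dot f}_{L^2[\alpha,2\alpha]}\le C\norm f_{L^2[0,2\alpha]}$. Its segment
$Bf\in\M$ at time $\alpha$ therefore obeys
\[
 \norm{Bf}\le C\norm f_{L^2[0,2\alpha]},\qquad f(\alpha+\cdot)=x(\cdot,Bf).
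\]
Both relations extend to $H$ by density. In the decomposition at $\kappa/2$ we
have $(Bf)_+=0$ by \eqref{eq.exp}. Thus $\abs{f(t)}\le Ce^{\sigma't}\norm f$ for
$t\ge\alpha$, with $\sigma'<\kappa/2$. Moreover, $\dot f$ is bounded in $L^2$ on
compact subintervals of $[\alpha,\infty)$, uniformly in $f\in\Sp$. The
Arzel\`a--Ascoli theorem gives the compactness.

(c) Decompose at some $\sigma<\gamma$ and put
$\M_0=(\M_+\cap\ker\Gamma)\oplus\M_-$. A term $q_\lambda(t)e^{\lambda t}$ is
annihilated by $G$ for all $t$ exactly when $\deg q_\lambda$ is less than the
order of $\lambda$ as a zero of $\hat\nu$. So only hidden roots occur in
$\M_+\cap\ker\Gamma$, with degrees less than their multiplicities. This proves
the assertions on $T_t$.

For $f\in H$ let $\Pi f$ be the exponential polynomial
$x(\cdot-\alpha,(Bf)_+)$. The map $\Pi$ is continuous and has finite rank. By
\eqref{eq.exp} we have $\Pi\Gamma\psi=\Gamma\psi_+$, and so
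$\Pi H=\Gamma\M_+$. Let $J$ be $\Pi$ followed by a linear right inverse of
$\Gamma:\M_+\to\Gamma\M_+$. Then
$Q\psi=(\psi_+-J\Gamma\psi)+\psi_-\in\M_0$.
\end{proof}

Let $W$ be a Wiener process on $(\Omega,\F,(\F_t),P)$, where the filtration
satisfies the usual conditions. For $f\in H$ let $\Xi$ be the unique continuous
solution of
\begin{equation}\label{eq.Xi}
 d\Xi(t)=F(\Xi_t)\,dt+Y(t)\,dW(t),\qquad Y(t)=f(t)+G(\Xi_t),\qquad\Xi_0=0 .
\end{equation}
We write $\Xi_tf$ and $Y(t,f)$ to show the linear dependence on $f$. The
Burkholder--Davis--Gundy and Gronwall inequalities give, for all $q,t>0$,
\begin{equation}\label{eq.mom}
 E\sup_{s\le t}\abs{\Xi(s)}^q\le C_{q,t}\norm f^q .
\end{equation}
Variation of constants, as in \cite{AMR}, yields
\begin{equation}\label{eq.voc}
 \Xi_tf=\int_0^tr_{t-s}Y(s)\,dW(s),\qquad
 Y(t)=f(t)+\int_0^tg(t-s)Y(s)\,dW(s).
\end{equation}
For $f\in H$ and $\phi\in\M$ define
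\[
 \Phi_tf=S_tf+\Gamma\Xi_tf,\qquad X_t\phi=T_t\phi+\Xi_t\Gamma\phi .
\]
Then $X(t)=\ell X_t\phi$ is the solution of \eqref{eq.intro} with initial
segment $\phi$, and $\Gamma X_t\phi=\Phi_t\Gamma\phi$. The solution is
deterministic if and only if $\Gamma\phi=0$. The function $\Phi_tf$ is the
forecast $s\mapsto E[Y(t+s)\mid\F_t]$.

When we restart at a time $t$, a prime marks the objects driven by
$W(t+\cdot)-W(t)$. By uniqueness,
\begin{equation}\label{eq.markov}
\begin{aligned}
 Y(t+s,f)&=Y'(s,\Phi_tf),&\qquad\Phi_{t+s}f&=\Phi'_s\Phi_tf,\\
 \Xi_{t+s}f&=T_s\Xi_tf+\Xi'_s\Phi_tf,& X_{t+s}\phi&=X'_sX_t\phi .
\end{aligned}
\end{equation}
The primed maps are continuous in probability in their argument and independent
of $\F_t$, so they can be evaluated at $\F_t$-measurable points. We never use a
continuous stochastic flow, which need not exist \cite{MS}.

\section{Stability}

We first study the process $\Phi$, and return to $X$ afterwards. By
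\eqref{eq.voc}, the function $y(t)=E\,Y^2(t)$ satisfies the renewal equation of
\cite{AMR},
\begin{equation}\label{eq.renewal}
 y=f^2+g^2*y .
\end{equation}

\begin{lemma}\label{le.tight}
We have $E\norm{\Phi_tf}^2=e^{\kappa t}\norm f^2$. There is $p_0>0$ such that
$E\norm{\Phi_tf}^q\le C\norm f^q$ for $f\ne0$ and each $q\ge-p_0$, locally
uniformly in $t$. For each $t\ge\alpha$ the family $(\Phi_tf)_{f\in\Sp}$ is tight
in $H\setminus\{0\}$.
\end{lemma}

\begin{proof}
By It\^o's isometry,
\[
 e^{-\kappa t}E\norm{\Phi_tf}^2=\int_t^\infty e^{-\kappa s}f^2(s)\,ds
 +\int_0^te^{-\kappa s}y(s)\int_{t-s}^\infty e^{-\kappa u}g^2(u)\,du\,ds .
\]
The derivative of the right side vanishes by \eqref{eq.kappa} and
\eqref{eq.renewal}. Positive moments are covered by \eqref{eq.mom}.

Let $f\in\Sp$. Then $\mathcal E(t)=e^{-\kappa t}\norm{\Phi_tf}^2$ is a continuous
martingale. It satisfies $E[\mathcal E(1)^2\mid\F_\tau]\le C\mathcal E(\tau)^2$
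for fixed $\tau\le1$, and hence for stopping times $\tau\le1$ by discrete
approximation. Let $\tau_k$ be the hitting time of $2^{-k}$. On $\{\tau_k\le1\}$,
\[
 2^{-k}=E[\mathcal E(\tau_{k+1}\wedge1)\mid\F_{\tau_k}]
 \le2^{-k-1}+C2^{-k}P(\tau_{k+1}>1\mid\F_{\tau_k})^{1/2}.
\]
So $P(\tau_k\le1)\le(1-c)^k$. This bounds a negative moment for $t\le1$, and
\eqref{eq.markov} gives the same order for every bounded interval.

Let $\Pi_n$ be orthogonal projections of finite rank increasing to the identity
of $\M$. The set $\{r_s:s\le t\}$ is compact, so that, uniformly in $f\in\Sp$,
\[
 E\norm{(I-\Pi_n)\Xi_tf}^2\le C\sup_{s\le t}\norm{(I-\Pi_n)r_s}^2\to0 .
\]
Thus $(\Xi_tf)_{f\in\Sp}$ is tight. Compactness of $S_t$ and the negative moment
complete the proof.
\end{proof}

The law of $X_t\phi$ need not have full support, since some equations preserve
positivity. The following weaker non-degeneracy holds for all coefficients.

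\begin{lemma}\label{le.nondeg}
There is $t_0\ge\alpha$ such that the following hold for each $t\ge t_0$.
\begin{enumerate}
\item[\rm(a)] As $\epsilon\to0$, both $P(\abs{Y(t,f)}\le\epsilon)$ and
$P(\abs{a+\ell\Xi_tf}\le\epsilon)$ tend to zero, uniformly in $f\in\Sp$ and
$a\in\R$.
\item[\rm(b)] For $f\neq0$ the support of the law of $\Xi_tf$ in $\M$ contains a
half-line parallel to $r_0$. Hence that of $\Phi_tf$ contains a half-line
parallel to $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $g^2$ is positive on an interval $(s_1,s_2)$, so its $n$-fold
convolution is positive on $(ns_1,ns_2)$. The sum $\varrho$ of these convolutions
over $n\ge1$ is thus positive on a half-line. We have $y=f^2+\varrho*f^2$. By
Lemma~\ref{le.det}(b) there is $t_*>\alpha$ such that $y(t)>0$ and
$E\,\Xi^2(t)=(r^2*y)(t)>0$ for all $t\ge t_*$ and all $f\ne0$.

Let $k$ be bounded and deterministic. We claim that $V=\int_0^tk(s)Y(s)\,dW(s)$
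is either zero or has no atoms. Picard iteration in \eqref{eq.voc} gives the
Wiener chaos expansion $V=\sum_{n\ge1}V_n$. Replacing $(g,k)$ by $(2g,2k)$ shows
that $\sum2^nV_n$ converges in $L^2$. So $V$ is the image of a square integrable
variable under the Ornstein--Uhlenbeck operator with correlation $\frac12$.
Expand $W$ in independent standard normal coordinates $\xi_1,\xi_2,\dots$ By
Mehler's formula, for almost every $(\xi_i)_{i>n}$ the variable $V$ is a
real-analytic function of $(\xi_1,\dots,\xi_n)$. Almost every section of
$\{V=a\}$ therefore has measure zero or one. Up to a null set, $\{V=a\}$ is then
determined by $(\xi_i)_{i>n}$, for every $n$. Kolmogorov's zero--one law and
$EV=0$ prove the claim.

Consequently, for $t\ge t_*$ and $f\ne0$, we have $Y(t,f)\neq0$ almost surely,
and $\ell\Xi_tf$ has no atoms. Both variables are continuous in $f$ in mean
square. By passing to convergent subsequences, we see that the limits in (a)
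hold uniformly for $a\in\R$ and $f$ in a compact subset of $H\setminus\{0\}$. Now
take $t_0=t_*+\alpha$, condition on $\F_\alpha$ and use tightness.

(b) Fix $a\in\R$ and put $s_0=t-\delta$ for small $\delta>0$. Let $Y^\delta$ and
$\Xi^\delta$ be obtained by adding to $W$ the drift $a/\delta$ on $[s_0,t]$. By
the Cameron--Martin theorem the laws of $\Xi^\delta_t$ and $\Xi_tf$ have the same
support. For $s\in[s_0,t]$,
\[
 Y^\delta(s)=E[Y(s)\mid\F_{s_0}]
 +\int_{s_0}^sg(s-u)Y^\delta(u)\Big(dW(u)+\frac a\delta\,du\Big).
\]
By Gronwall's inequality $Y^\delta$ is bounded in $L^2(\Omega)$ on $[s_0,t]$,
uniformly in $\delta$. As $\delta\to0$, the first term tends to $Y(t)$ and the
stochastic integral tends to zero, in $L^2(\Omega)$ and uniformly in $s$. Also
$g(s-u)\to g(0)$. A second use of Gronwall's inequality gives
$Y^\delta(s)-Y(t)e^{ag(0)(s-s_0)/\delta}\to0$ in the same sense. Hence, in mean
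square,
\[
 \Xi^\delta_t\to\Xi_tf+\Big(\int_0^ae^{g(0)u}\,du\Big)Y(t)\,r_0 .
\]
Almost surely the limit lies in the support for all rational $a$, and so for
all real $a$. The integral ranges over an unbounded interval, and $Y(t)\ne0$.
\end{proof}

Put $t_1=t_0+2\alpha$. We next show that a small change of the noise shrinks the
distance between two solutions by an arbitrary factor within the time $t_1$.

\begin{lemma}\label{le.coupling}
For every $\delta>0$ there is $C_\delta$ with the following property. If
$f,\tilde f\in\Sp$ and $\epsilon=\norm{f-\tilde f}>0$, then there is an
$H$-valued random variable $U$ with $E\norm U^2\le\delta^2\epsilon^2$ such that
the laws of $\Phi_{t_1}f+U$ and $\Phi_{t_1}\tilde f$ are within
$C_\delta\sqrt\epsilon$ in total variation.
\end{lemma}

\begin{proof}
It suffices to obtain $E\norm U^2\le C\delta^2\epsilon^2$ with $C$ independent of
$\delta$. Let $z=(\tilde f-f)/\epsilon$. The operator $S_{t_0}$ is compact and
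$\Gamma(C[-\alpha,0])$ is dense in $H$. So we can write
$S_{t_0}z=\Gamma\psi+z^*$, where $\norm{z^*}\le\delta$ and $\psi$ is continuous
with $\sup\abs\psi\le C_\delta$. By Lemma~\ref{le.det}(b), $z^*$ is continuous
and bounded by $C_\delta$ on $[0,2\alpha]$.

For $K\ge1$ let $\chi(t)$ be the indicator of $\{\abs{Y(t,f)}\ge2/K\}$. On
$[t_0,t_1]$ solve
\[
 dZ(t)=\big(F(Z_t)-K\chi(t)Z(t)\big)dt+G(Z_t)\,dW(t),\qquad
 Z_{t_0}=\psi+\Xi_{t_0}z .
\]
The damping has a favourable sign in It\^o's formula for $Z^2$. The usual moment
estimates therefore give, uniformly in $K$,
\[
 E\sup_{[t_0-\alpha,t_1]}Z^4\le C_\delta,\qquad
 K\,E\int_{t_0}^{t_1}\chi Z^2\,dt\le C_\delta .
\]
By the Cauchy--Schwarz inequality,
\[
 E\int_{t_0}^{t_1}Z^2\,dt\le\frac{C_\delta}K
 +C_\delta\Big(\int_{t_0}^{t_1}P(\abs{Y(t,f)}<2/K)\,dt\Big)^{1/2}.
\]
This tends to zero as $K\to\infty$, uniformly in $f$ and $\tilde f$, by
Lemma~\ref{le.nondeg}(a). It\^o's formula also gives
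$EZ^2(t_1)\le EZ^2(s)+CE\int_{t_0}^{t_1}Z^2\,dt$ for $s\in[t_1-\alpha,t_1]$.
Averaging over $s$, we can fix $K=K(\delta)$ such that
$E\norm{Z_{t_1}}^2\le\delta^2$ in the norm of $\M$.

If $\epsilon>K^{-2}$, the lemma holds with $U=0$. Otherwise restart at $t_0$ and
put
\[
 A(t)=Y'(t-t_0,z^*)+G(Z_t),\qquad\tilde Y(t)=Y(t,f)+\epsilon A(t),
\]
and $U=\epsilon(\Phi'_{2\alpha}z^*+\Gamma Z_{t_1})$. Then
$E\norm U^2\le C\delta^2\epsilon^2$. Let $\tau$ be the first time after $t_0$ at
which $\abs A+\abs Z\ge\epsilon^{-1/2}$. By \eqref{eq.mom} and the bound on $Z$,
we have $P(\tau\le t_1)\le C_\delta\epsilon$. Before $\tau$ we have
$\abs{\tilde Y}\ge1/K$ whenever $\chi=1$. Define $u=-\epsilon KZ/\tilde Y$ at
those times in $[t_0,\tau\wedge t_1)$ at which $\chi=1$, and $u=0$ at all other
times. Then $\abs u\le K^2\sqrt\epsilon$. By Girsanov's theorem,
$\tilde W=W+\int u\,dt$ is a Wiener process under an equivalent measure, whose
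density is within $(e^{2\alpha K^4\epsilon}-1)^{1/2}\le C_\delta\sqrt\epsilon$ of
$1$ in $L^2(P)$.

We have $\Phi_{t_0}\tilde f=\Phi_{t_0}f+\epsilon z^*+\epsilon\Gamma Z_{t_0}$. It
follows that, as long as $t_0+s\le\tau\wedge t_1$, the process with segments
\[
 \Xi'_s\Phi_{t_0}f+\epsilon\,\Xi'_sz^*+\epsilon(Z_{t_0+s}-T_sZ_{t_0})
\]
solves \eqref{eq.Xi} with forcing $\Phi_{t_0}\tilde f$, volatility $\tilde Y$ and
the noise $\tilde W$ after $t_0$. By uniqueness, on $\{\tau>t_1\}$ the variable
$\Phi_{t_1}f+U$ equals $\Phi_{t_1}\tilde f$ computed from $\tilde W$. This proves
the bound in total variation.
\end{proof}

Fix $0<\theta\le\frac14\min\{1,p_0\}$. Let $\B$ be the Banach space of even,
bounded, $\theta$-H\"older functions $u:\Sp\to\C$. Its norm $\norm u_\theta$ is
the sum of $\norm u_\infty$ and the H\"older constant. For $\Re z>-\theta$ define
the semigroup
\[
 \cP^z_tu(f)=E\big[u^{[z]}(\Phi_tf)\big],\qquad\text{where }
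 u^{[z]}(f)=\norm f^zu(f/\norm f).
\]
For general $p$, the next theorem takes over the role of the renewal theorem.

\begin{theorem}\label{th.gap}
There is a real-analytic function $\Lambda$ on a neighbourhood of $[0,\infty)$
such that
\[
 \Lambda(0)=0,\qquad\Lambda(2)=\kappa,\qquad\Lambda''>0,\qquad
 \lim_{p\to\infty}\Lambda(p)/p=\infty,
\]
and such that the following holds. For each $p\ge0$ there are $h_p\in\B$ with
$\inf h_p>0$ and a positive functional $\pi_p$ on $\B$ with $\pi_p(1)=1$ for
which
\begin{equation}\label{eq.gap}
 \norm{e^{-\Lambda(p)t}\cP^p_tu-\pi_p(u)h_p}_\theta\le Ce^{-\eta t}\norm u_\theta
 \qquad\text{for }t\ge0,\ u\in\B .
\end{equation}
\end{theorem}

We extend $h_p$ to $H\setminus\{0\}$ as a $p$-homogeneous function. Taking $u=1$
gives
\[
 h_p(f)=\lim_{t\to\infty}e^{-\Lambda(p)t}E\norm{\Phi_tf}^p ,
\]
so $\Lambda$ and $h_p$ do not depend on $\theta$.

\begin{proof}
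\emph{Compactness.} Let $p=\Re z$. For non-zero $f_1,f_2\in H$,
\[
 \abs{u^{[z]}(f_1)-u^{[z]}(f_2)}\le C\norm u_\theta\norm{f_1-f_2}^\theta
 \big(\norm{f_1}^{p-\theta}+\norm{f_2}^{p-\theta}\big).
\]
To see this, distinguish whether or not $\norm{f_1-f_2}$ exceeds half the larger
of the two norms. Since $2(p-\theta)\ge-p_0$, Lemma~\ref{le.tight} and the
Cauchy--Schwarz inequality show that $\cP^z_t$ is bounded on $\B$, locally
uniformly in $(t,z)$. Each $\cP^z_tu(f)$ is analytic in $z$. By Cauchy's formula,
$z\mapsto\cP^z_t$ is then analytic in operator norm.

By Lemma~\ref{le.coupling}, on an extension of the probability space there is a
copy of $\Phi_{t_1}\tilde f$ which equals $\Phi_{t_1}f+U$ outside an event of
probability $C_\delta\sqrt\epsilon$. The exceptional event contributes at most
$C_\delta\epsilon^{1/4}\norm u_\infty$ to
$\abs{\cP^z_{t_1}u(f)-\cP^z_{t_1}u(\tilde f)}$. Its complement contributes at most
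$C(\delta\epsilon)^\theta\norm u_\theta$. So, with $C$ independent of $\delta$,
\begin{equation}\label{eq.DF}
 \norm{\cP^z_{t_1}u}_\theta\le C\delta^\theta\norm u_\theta+C_\delta\norm u_\infty
 \qquad\text{for every }\delta>0 .
\end{equation}
A bounded sequence in $\B$ has a subsequence $u_n$ which converges to some
$u\in\B$ uniformly on compact sets. Tightness gives
$\norm{\cP^z_{t_1}(u_n-u)}_\infty\to0$. Put $t_2=2t_1$. Then \eqref{eq.DF} gives
$\norm{\cP^z_{t_2}(u_n-u)}_\theta\to0$. Hence $\cP^z_{t_2}$ is compact.

\emph{A positive eigenfunction.} Let $p\ge0$ and $\cP=\cP^p_{t_2}$. Tightness
shows that
\begin{equation}\label{eq.pos}
 \inf\cP u>0\qquad\text{whenever }u\in\B\text{ is positive everywhere}.
\end{equation}
In particular the spectral radius $\rho$ of $\cP$ is positive. If $p=0$, then
$\rho=1$ and we take $h=1$.

Let $p>0$. By the Krein--Rutman theorem, $\rho$ has a non-negative eigenfunction
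$u_0$, which we normalise by $\norm{u_0}_\infty=1$. For $s>\rho$,
\[
 (s-\cP)^{-1}1=\sum_{n\ge0}s^{-n-1}\cP^n1\ge\frac{u_0}{s-\rho}.
\]
The left side thus has a pole at $\rho$, of order $k\ge1$ say. The function
$h=\lim_{s\downarrow\rho}(s-\rho)^k(s-\cP)^{-1}1$ is non-negative and non-zero,
and $\cP h=\rho h$. Extend it $p$-homogeneously to $H$. Since
$\cP^n1(f)=E\norm{\Phi_{nt_2}f}^p$, the series shows that
\[
 h(f_1+f_2)\le2^p(h(f_1)+h(f_2)),\qquad E\,h(\Phi_tf)\le C_th(f).
\]
So $\{h=0\}$ is a closed linear subspace which $\Phi$ almost surely does not
leave. If it contained some $f\ne0$, it would contain $g$ by
Lemma~\ref{le.nondeg}(b). It would then contain every $S_tg=E\,\Phi_tg$, and so
equal $H$, which is impossible. Thus $h>0$ on $\Sp$, and $\inf_{\Sp} h>0$ by
\eqref{eq.pos}.

\emph{The spectral gap.} The Markov operator $\tilde\cP u=\cP(hu)/(\rho h)$ is
compact on $\B$. Its transition probabilities all give mass at least $c$ to one
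compact set $\mathcal K\subseteq\Sp$. By Lemma~\ref{le.nondeg}(b), each has $g$
or $-g$ in its support.

Suppose that $\tilde\cP u=\omega u$ with $\abs\omega=\norm u_\infty=1$. Then
$1\le c\max_{\mathcal K}\abs u+1-c$, so $\abs{u(f)}=1$ for some $f$. For any such
$f$, the function $u$ equals $\omega u(f)$ on the support of the transition
probability from $f$. Hence $u(g)=\omega u(f)$. We may now take $f=g$, and find
$\omega=1$. We have also shown that the modulus of a fixed function is maximal
at $g$. Applied to $u-u(g)$, this shows that $u$ is constant. There is no Jordan
block at $1$, because $\tilde\cP$ contracts the supremum norm.

Therefore $\rho^{-n}\cP^n$ converges exponentially fast to a positive projection
of rank one. We write it as $u\mapsto\pi_p(u)h_p$, where $h_p$ is the image of
$1$, a positive multiple of $h$. As $\cP^p_t$ commutes with $\cP$, it multiplies
$h_p$ by a positive number. This number is multiplicative and locally bounded in
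$t$, so it has the form $e^{\Lambda(p)t}$. This proves \eqref{eq.gap}.

\emph{Properties of $\Lambda$.} Clearly $\Lambda(0)=0$, and
Lemma~\ref{le.tight} gives $\Lambda(2)=\kappa$ and $h_2=1$ on $\Sp$. An isolated
simple eigenvalue of an analytic family of operators, together with its
projection, depends analytically on the parameter \cite[Chapter VII]{Kato}. So
$\Lambda(z)$ and $h_z$ extend analytically to a complex neighbourhood of each
$p\ge0$, and uniformly in a small such neighbourhood
\begin{equation}\label{eq.complex}
 \cP^z_{nt_2}1=e^{\Lambda(z)nt_2}\big(h_z+O(e^{-\eta n})\big).
\end{equation}
For $f\in\Sp$ put $L=\log h_p(\Phi_{t_2}f)-\log h_p(f)-t_2\Lambda(p)$, and let
$v=\partial_p^2\log h_p\in\B$. We differentiate $Ee^L=1$ twice in $p$, which
Lemma~\ref{le.tight} permits, and obtain
\[
 E\big[(\partial_pL)^2e^L\big]=t_2\Lambda''(p)+v(f)-\tilde\cP v(f).
\]
The variable $\partial_pL-\log\norm{\Phi_{t_2}f}$ is bounded, whereas
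$\norm{\Phi_{t_2}f}$ is unbounded by Lemma~\ref{le.nondeg}(b). So the left side
is positive for every $f$. We apply the $\tilde\cP$-invariant functional
$u\mapsto\pi_p(h_pu)$ and use \eqref{eq.pos} to conclude that $\Lambda''(p)>0$.

Finally, for each $R>0$ the function $f\mapsto P(\norm{\Phi_{t_1}f}>R)$ is lower
semicontinuous and positive on $H\setminus\{0\}$. By tightness,
$P(\norm{\Phi_{t_2}f}>R)\ge c_R>0$ on $\Sp$. Hence $e^{\Lambda(p)t_2}\ge c_RR^p$
for all $p>0$, and $\Lambda(p)/p\to\infty$.
\end{proof}

We can now state the main result. Since $\Lambda(p)/p$ increases strictly to
infinity, case (a) occurs for all large $p$, and case (b) for at most one $p$.
If there are no hidden roots, (a) holds for all $p>0$.

\begin{theorem}\label{th.main}
Let $\mu$ and $\nu\ne0$ be finite signed measures on $[-\alpha,0]$, and let
$p>0$. Let $X$ be the solution of \eqref{eq.intro} with an initial segment $\phi$
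for which $f=\Gamma\phi\neq0$. Then the following trichotomy holds as
$t\to\infty$, where $a_p>0$ and $\eta>0$ do not depend on $\phi$.
\begin{enumerate}
\item[\rm(a)] If $\Lambda(p)>p\beta$, then
\[
 E\abs{X(t)}^p=e^{\Lambda(p)t}\big(a_ph_p(f)+O(e^{-\eta t})\big).
\]
\item[\rm(b)] If $\Lambda(p)=p\beta$, then
\[
 E\abs{X(t)}^p=t^{p(m-1)+1}e^{p\beta t}\big(a_ph_p(f)+o(1)\big).
\]
\item[\rm(c)] If $\Lambda(p)<p\beta$, then there are complex random variables
$Z_j(\phi)\in L^p$ such that
$t^{1-m}e^{-\beta t}X(t)-\sum_jZ_j(\phi)e^{i\omega_jt}\to0$ in $L^p$. Hence
\[
 E\abs{X(t)}^p=t^{p(m-1)}e^{p\beta t}
 \Big(E\Big|\sum_jZ_j(\phi)e^{i\omega_jt}\Big|^p+o(1)\Big).
\]
The expectation on the right is bounded away from zero, uniformly in $t$.
\end{enumerate}
The factor $h_p(f)$ lies between two fixed positive multiples of
$\big(\int_0^\infty e^{-\kappa s}G^2(x_s)\,ds\big)^{p/2}$, where
$x=x(\cdot,\phi)$.
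\end{theorem}

\begin{proof}
The last assertion is contained in Theorem~\ref{th.gap}. If $\beta=-\infty$, we
choose $\gamma<\Lambda(p)/p$. For arbitrary $f\in H$ define
\[
 V_tf=T_tJf+\Xi_tf,\qquad D_tf=V_tf-J\Phi_tf .
\]
Then $X_t\phi=T_tQ\phi+V_t\Gamma\phi$ and $D_t\Gamma\phi=QX_t\phi-T_tQ\phi$. By
density, $D_tf\in\M_0$ almost surely for every $f\in H$. From \eqref{eq.markov},
\begin{equation}\label{eq.split}
 V_{t+s}f=T_sD_tf+V'_s\Phi_tf,\qquad
 X_{t+s}\phi=T_sQX_t\phi+V'_s\Phi_t\Gamma\phi .
\end{equation}
Iterating the first identity with unit steps gives
\begin{equation}\label{eq.sum}
 V_tf=\sum_{1\le k\le t}T_{t-k}D^{(k)}+R_t .
\end{equation}
Here $D^{(k)}=D'_1\Phi_{k-1}f\in\M_0$ and
$R_t=V'_{t-\lfloor t\rfloor}\Phi_{\lfloor t\rfloor}f$. For every $q>0$,
\eqref{eq.mom} and \eqref{eq.gap} yield
\[
 E\norm{D^{(k)}}^q\le Ce^{\Lambda(q)k}\norm f^q,\qquad
 E\norm{R_t}^q\le Ce^{\Lambda(q)t}\norm f^q .
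\]
We estimate \eqref{eq.sum} by Lemma~\ref{le.det}(c), using Minkowski's inequality
if $q\ge1$ and subadditivity of the $q$th power if $q<1$. The result is
\begin{equation}\label{eq.Vbound}
 E\norm{V_tf}^q\le C\norm f^q\cdot
 \begin{cases}
  e^{\Lambda(q)t}&\text{if }\Lambda(q)>q\gamma,\\
  w(t)^q&\text{if }\Lambda(q)<q\gamma .
 \end{cases}
\end{equation}
Put $v_t(f)=E\abs{\ell V_tf}^p$ and $b=\min\{p,1\}$, and choose $\theta\le b/2$.
We shall use the elementary inequality
\begin{equation}\label{eq.elem}
 \big|\abs x^p-\abs y^p\big|\le C\abs{x-y}^b(\abs x+\abs y)^{p-b}.
\end{equation}

\emph{Case} (a). By \eqref{eq.Vbound}, \eqref{eq.elem} and H\"older's inequality,
$\norm{v_s}_\theta\le Ce^{\Lambda(p)s}$. Also
$E\norm{T_sQX_t\phi}^p\le Cw(s)^pe^{\Lambda(p)t}\norm\phi^p$. The second identity
in \eqref{eq.split} and \eqref{eq.elem} now give
\[
 E\abs{X(t+s)}^p=E\,v_s(\Phi_tf)+O\big(e^{\Lambda(p)(t+s)-\eta s}\big).
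\]
With $a(s)=e^{-\Lambda(p)s}\pi_p(v_s)$, it follows from \eqref{eq.gap} that
\[
 e^{-\Lambda(p)(t+s)}E\abs{X(t+s)}^p=a(s)h_p(f)+O(e^{-\eta t}+e^{-\eta s}).
\]
The left side is symmetric in $s$ and $t$. So $a(s)$ converges exponentially fast
to a limit $a_p$, and the choice $s=t$ gives the expansion. By
Lemma~\ref{le.nondeg}(a), applied conditionally on $\F_t$,
\[
 E\abs{X(t+t_0)}^p\ge cE\norm{\Phi_tf}^p\ge ce^{\Lambda(p)t}\norm f^p .
\]
Thus $a_p>0$.

\emph{The amplitudes.} In the remaining cases $\beta$ is finite and there is
$q>0$ with $\Lambda(q)<q\beta$. For any such $q$ the series
\[
 A_j(f)=\sum_{k\ge1}e^{-\lambda_jk}c_j(D^{(k)})
\]
converges in $L^q$. It is linear in $f$, and $E\abs{A_j(f)}^q\le C\norm f^q$. Let
$\T$ be the closure of the curve $\zeta(t)=(e^{i\omega_jt})_{j\le N}$, which is a
compact group. For $\zeta\in\T$ put $A_\zeta=\sum_j\zeta_jA_j$. The ratio
$w(t-k)/w(t)$ is at most $e^{-\beta k}$, and converges to it as $t\to\infty$.
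Dominated convergence in \eqref{eq.sum} therefore gives
\begin{equation}\label{eq.ampl}
 \sup_{f\in\Sp}E\big|\ell V_tf/w(t)-A_{\zeta(t)}(f)\big|^q\to0 .
\end{equation}
For every $\phi\in\M$ it follows that
$X(t)/w(t)-\sum_jZ_j(\phi)e^{i\omega_jt}\to0$ in $L^q$, where
\[
 Z_j(\phi)=c_j(Q\phi)+A_j(\Gamma\phi).
\]

We claim that \emph{$A_\zeta(f)$ is not almost surely constant for any $f\ne0$
and $\zeta\in\T$}. The coefficients in such expansions are unique, because the
functions $e^{i\omega_jt}$ are linearly independent. Moreover
$D_tf=E\,D_tf+Q\Xi_tf$. Letting $s\to\infty$ in \eqref{eq.split} and
\eqref{eq.markov}, we obtain
\begin{align*}
 e^{\lambda_jt}A_j(f)&=c_j(E\,D_tf)+A'_j(S_tf)+Z'_j(\Xi_tf),\\
 e^{\lambda_jt}Z_j(\phi)&=Z'_j(X_t\phi).
\end{align*}
Suppose that $A_\zeta(f)$ is constant, and let $t\ge t_0$. By the first identity
and independence, $\sum_j\zeta_je^{-\lambda_jt}Z'_j(\psi)$ is one and the same
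random variable for almost every $\psi$ under the law of $\Xi_tf$. By continuity
this holds for every $\psi$ in the support. Lemma~\ref{le.nondeg}(b) then gives
$\sum_j\zeta_je^{-\lambda_jt}Z_j(r_0)=0$ almost surely. As $t\ge t_0$ is
arbitrary, all $Z_j(r_0)$ vanish.

By the second identity, the closed subspace of $\M$ on which all $Z_j$ vanish
contains $X_tr_0$ almost surely. It therefore contains every $r_t=E\,X_tr_0$, and
so equals $\M$. But $t^{m-1}e^{\beta t}\cos\omega_1t$ is a deterministic solution
of \eqref{eq.intro} which is not $o(w(t))$. This contradiction proves the claim.

\emph{Case} (c). Take $q=p$ above. The function
$\zeta\mapsto E\abs{\sum_j\zeta_jZ_j(\phi)}^p$ is continuous on $\T$, and it is
positive by the claim. Hence it is bounded away from zero.

\emph{Case} (b). Now $\Lambda(q)<q\beta$ for all $q\in(0,p)$. Choose $\tau>0$ such
that the powers of $\zeta(\tau)$ are dense in $\T$. By Kronecker's theorem this
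excludes only countably many values. Put $k_t=v_t$ for $t<\tau$, and
$k_t=v_t-\cP^p_\tau v_{t-\tau}$ for $t\ge\tau$. Then
\begin{equation}\label{eq.tele}
 v_t=\sum_{0\le n\le t/\tau}\cP^p_{n\tau}k_{t-n\tau}.
\end{equation}
Let $\Psi(x,y)=\abs{x+y}^p-\abs y^p$. For $t\ge\tau$, \eqref{eq.split} gives
\[
 k_t(f)=E\,\Psi\big(\ell T_{t-\tau}D_\tau f,\ \ell V'_{t-\tau}\Phi_\tau f\big).
\]
Both arguments are linear in $f$. After division by $w(t)\norm f$, the first is
bounded in every $L^q$, and the second in $L^q$ for $q<p$. We can apply
\eqref{eq.elem} to a difference of two values of $\Psi$ in two ways, and the
geometric mean of the two bounds is
\begin{multline*}
 \abs{\Psi(x,y)-\Psi(\tilde x,\tilde y)}
 \le C(\abs x+\abs{\tilde x})^{b/2}(\abs{x-\tilde x}+\abs{y-\tilde y})^{b/2}\\
 \times(\abs x+\abs{\tilde x}+\abs y+\abs{\tilde y})^{p-b}.
\end{multline*}
The last two factors have total degree $p-b/2$. So H\"older's inequality, with
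$q\in(p-b/2,p)$, gives $\norm{k_t}_\theta\le Cw(t)^p$. Together with
\eqref{eq.ampl} and Lemma~\ref{le.det}(c), it also gives
$\norm{k_t/w(t)^p-K_{\zeta(t)}}_\infty\to0$, where
\[
 K_\zeta(f)=E\,\Psi\Big(\sum_j\zeta_je^{-\lambda_j\tau}c_j(D_\tau f),\
 \sum_j\zeta_je^{-\lambda_j\tau}A'_j(\Phi_\tau f)\Big).
\]
By the same estimate $K_\zeta\in\B$, and $\zeta\mapsto K_\zeta$ is continuous in
the supremum norm. Note that $\abs{\pi_p(u)}\le\norm u_\infty$. With $d=p(m-1)$,
we obtain from \eqref{eq.gap} and \eqref{eq.tele}
\[
 e^{-p\beta t}v_t
 =h_p\sum_{0\le n\le t/\tau}(1+t-n\tau)^d\,\pi_p(K_{\zeta(t-n\tau)})+o(t^{d+1}).
\]
The sum divided by $t^{d+1}$ converges to
\[
 a_p:=\frac1{\tau(d+1)}\int_{\T}\pi_p(K_\zeta)\,d\zeta ,
\]
where $d\zeta$ is the Haar probability measure. Indeed, the corresponding
statement for a character of $\T$ follows by summation by parts, and for a
continuous function by uniform approximation. Since $X(t)-\ell V_tf$ is
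deterministic and $O(w(t))$, the expansion in (b) holds.

It remains to show that $a_p>0$. Let $\mathcal K\subseteq H\setminus\{0\}$ be
compact. There is $c>0$ such that $P(\abs{a+A_\zeta(f)}>c)\ge c$ for all
$a\in\R$, $\zeta\in\T$ and $f\in\mathcal K$; otherwise a subsequential limit
would contradict the claim. We combine this with \eqref{eq.ampl}, with
\eqref{eq.split} at time $\alpha$, and with tightness. For all large $s$ we get
\begin{equation}\label{eq.anti}
 P\big(\abs{a+\ell V_sf}>c\,w(s)\norm f\big)\ge c
 \qquad\text{for all }a\in\R,\ f\neq0 .
\end{equation}
Now let $f=\Gamma\phi$ and $\xi_k=e^{-p\beta k}\norm{\Phi_kf}^p$. Apply
\eqref{eq.split} and \eqref{eq.anti} at the first integer $k\le t/2$ at which
$\xi_k$ exceeds a level $y>0$. Since $w(t-k)\ge2^{1-m}e^{-\beta k}w(t)$, this
gives
\[
 P\big(\abs{X(t)}^p>c\,w(t)^py\big)\ge c\,P\Big(\max_{k\le t/2}\xi_k>y\Big)
\]
for large $t$. Integration over $y$ yields
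$E\abs{X(t)}^p\ge c\,w(t)^pE\max_{k\le t/2}\xi_k$.

By \eqref{eq.gap} we have $E\xi_k\to h_p(f)>0$. Since $\Lambda(p/2)<p\beta/2$, we
also have, for $i<k$,
\[
 E\min\{\xi_i,\xi_k\}\le E\sqrt{\xi_i\xi_k}\le Ce^{-\eta(k-i)}.
\]
We use the inequality $\max_k\xi_k\ge\sum_k\xi_k-\sum_{i<k}\min\{\xi_i,\xi_k\}$
along the multiples of a sufficiently large integer. It gives
$E\max_{k\le t/2}\xi_k\ge ct$ for large $t$. Hence $a_p>0$.
\end{proof}

Define the \emph{critical order} $p^*=\sup\{p\ge0:\Lambda(p)\le0\}$. By
Theorem~\ref{th.gap} it is finite, and it is positive exactly when
$\Lambda'(0)<0$. It separates the moments which decay from those which grow.

\begin{corr}\label{co.stab}
Let $X$ be a solution of \eqref{eq.intro} which is not deterministic, and let
$p>0$. If $\beta\ge0$, then $\liminf_{t\to\infty}E\abs{X(t)}^p>0$. If $\beta<0$,
in particular if $r\in L^2(\R_+)$, then
\[
 \lim_{t\to\infty}E\abs{X(t)}^p=
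 \begin{cases}
  0&\text{if }p<p^*,\\
  a_ph_p(\Gamma\phi)\in(0,\infty)&\text{if }p=p^*,\\
  \infty&\text{if }p>p^*.
 \end{cases}
\]
Moreover, $p^*-2$ has the same sign as $1-\norm g_{L^2(\R_+)}$.
\end{corr}

\begin{proof}
For $p>0$ the numbers $\Lambda(p)$ and $p-p^*$ have the same sign, by strict
convexity. The limits can now be read off from Theorem~\ref{th.main}. By
\eqref{eq.kappa}, $\Lambda(2)=\kappa$ has the sign of $\norm g_{L^2(\R_+)}-1$.
\end{proof}

The behaviour of $\Lambda$ at zero restores, asymptotically, the log-normality of
the model without delay.

\begin{corr}\label{co.clt}
Suppose that $\Lambda'(0)>\beta$, as is the case when there is no hidden root.
Then for every solution which is not deterministic,
$t^{-1/2}(\log\abs{X(t)}-\Lambda'(0)t)$ converges in law to the centred normal
distribution with variance $\Lambda''(0)>0$.
\end{corr}

\begin{proof}
Let $f=\Gamma\phi$. As in Nagaev's spectral method, we insert
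$z=is/\sqrt{nt_2}$ into \eqref{eq.complex}. This gives the assertion for
$\log\norm{\Phi_tf}$ along $t=nt_2$. By Lemma~\ref{le.tight}, the increments of
$\log\norm{\Phi_tf}$ over intervals of bounded length are tight, so the
restriction on $t$ can be dropped. By Lemma~\ref{le.nondeg}(a), the ratios
$\norm{\Phi_{t-t_0}f}/\abs{X(t)}$ are tight.

It remains to bound $\abs{X(t)}/\norm{\Phi_tf}$. We may assume
$\gamma<\Lambda'(0)$. For small $\epsilon>0$ we then have
$\Lambda(-\epsilon)+\epsilon\gamma<0$. By \eqref{eq.complex} and
Lemma~\ref{le.tight}, $\cP^{-\epsilon}_s1\le Ce^{\Lambda(-\epsilon)s}$. By
Lemma~\ref{le.tight} and the Cauchy--Schwarz inequality, the ratios
$\norm{D^{(k)}}/\norm{\Phi_kf}$ and $\norm{R_t}/\norm{\Phi_tf}$ have bounded
moments of order $\epsilon$. We condition the $k$th term of \eqref{eq.sum} on
$\F_k$, count $T_tQ\phi$ as the term $k=0$, and find
\[
 E\big(\abs{X(t)}/\norm{\Phi_tf}\big)^\epsilon
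 \le C+C\sum_{0\le k\le t}w(t-k)^\epsilon e^{\Lambda(-\epsilon)(t-k)}\le C .
 \qedhere
\]
\end{proof}

\begin{rem}
For $p=2$ the three cases of Theorem~\ref{th.main} are decided by the sign of
$\kappa-2\beta$, and $h_2(f)=\int_0^\infty e^{-\kappa s}G^2(x_s)\,ds$. The proof
of Lemma~\ref{le.det}(a) shows that every zero of $\Delta$ with real part at
least $\kappa/2$ is hidden. In case (a) there is thus no such zero. We can then
take Laplace transforms in \eqref{eq.renewal} and in $E\,X^2=x^2+r^2*y$, and let
their argument decrease to $\kappa$. This gives
\[
 a_2=\frac{\int_0^\infty e^{-\kappa s}r^2(s)\,ds}
          {\int_0^\infty se^{-\kappa s}G^2(r_s)\,ds}.
\]
For $r\in L^2(\R_+)$ and $\kappa\ge0$ we recover the constants of \cite{AMR}.

For general $p$, the identity $\pi_p(\cP^p_t1)=e^{\Lambda(p)t}$ gives
\[
 \inf_{f\in\Sp}E\norm{\Phi_tf}^p\le e^{\Lambda(p)t}
 \le\sup_{f\in\Sp}E\norm{\Phi_tf}^p .
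\]
By \eqref{eq.gap}, these finite-time bounds determine $\Lambda(p)$ up to an error
$O(1/t)$.
\end{rem}

\begin{ex}
Consider first the example of \cite{AMR},
\[
 dX(t)=bX(t)\,dt+(cX(t)+dX(t-\alpha))\,dW(t),
\]
now with arbitrary $b\in\R$. The only zero of $\Delta$ is $b$. If
$c+de^{-b\alpha}\neq0$, there is no hidden root. Every solution which is not
deterministic is then asymptotically log-normal in modulus, and satisfies
Theorem~\ref{th.main}(a) for all $p>0$. This covers the noisy feedback equation
$dX(t)=X(t-1)\,dW(t)$ of \cite{MS,Sch}.

All three cases of the theorem can occur for a single equation. For $c\ne0$ let
\[
 dX(t)=(X(t)-X(t-1))\,dt+c\Big(X(t)-\int_{-1}^0X(t+u)\,du\Big)dW(t).
\]
Here $\hat\nu(\lambda)=c\Delta(\lambda)/\lambda=c(1-\int_0^1e^{-\lambda s}\,ds)$.
Its only zero with $\Re\lambda\ge0$ is a simple zero at the origin, which is a
hidden root. So $\beta=0$ and $m=1$. The volatility satisfies $dY=cY\,dW$, the
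space $H$ consists of the constants, and $\Lambda(p)=\frac12c^2p(p-1)$. Let $\phi$
be continuous with $G(\phi)\ne0$. Then $E\abs{X(t)}^p$ has a finite positive limit
for $p<1$. It is asymptotic to a positive multiple of $t$ for $p=1$, and to a
positive multiple of $e^{c^2p(p-1)t/2}$ for $p>1$.
\end{ex}

\end{document}
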